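\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,mathtools,amssymb}
\usepackage{hyperref}

\newtheorem{claim}{Claim}
\newtheorem{thm}{Theorem}
\newtheorem{rema}{Remark}
\newtheorem{lemma}{Lemma}
\newtheorem{defn}{Definition}
\def\P{\mathbb{P}}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\E{\mathbb{E}}
\def\ii{\mathrm{i}}
\def\eps{\varepsilon}
\def\dd{\,\mathrm{d}}
\def\Re{\operatorname{Re}}
\def\Im{\operatorname{Im}}
\def\vol{\operatorname{vol}}

\title{Minimum modulus and annularity of random power series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Howell proved in 1975 that a power series with coefficients $\pm1$ is strongly annular for a residual set of signs, and that this set has probability either $0$ or $1$. We show that the probability is $0$. In fact, almost surely
$$
\limsup_{r\to1}\frac{\min_{|z|=r}\left|\sum_k\pm z^k\right|}{\sqrt{1-r}\,\ln\frac1{1-r}}=\sqrt{\frac2\pi}.
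$$
We prove such a law for sub-Gaussian coefficients with regularly varying weights. We also show that $\sum_k\pm(k+1)^\alpha z^k$ is almost surely annular exactly when $\alpha>-1/2$, and strongly annular exactly when $\alpha\ge1/2$.
\end{abstract}

\noindent
{\bf AMS subject classification}: 30B20, 30D40, 60F15

\noindent
{\bf Keywords}: Random power series, annular function, minimum modulus, anti-concentration, Poisson approximation

\section{Introduction}
Annular functions, the subject of the monograph~\cite{Bonar}, are holomorphic functions in the unit disc which tend to infinity along a sequence of Jordan curves approaching the boundary. If the curves can be taken to be concentric circles, the function is strongly annular. Such functions are typical in the sense of Baire category~\cite{BC1}. Howell~\cite{Howell} showed that strong annularity remains typical among the series $\sum\pm z^k$. For independent random signs he proved that it has probability $0$ or $1$. As far as we know, it has remained undecided which of the two values is correct, and this is the question we settle.

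The deterministic theory consists largely of constructions. An annular function which is not strongly annular was found in~\cite{BC2}, strongly annular functions with small coefficients in~\cite{BCP,BFZ}, and further examples with coefficients $\pm1$ in~\cite{Daq}. On the random side, Kahane~\cite[Chapter~13]{Kahane} gave conditions for a Gaussian series to tend to infinity on a set fixed in advance, and the range of series with random signs was determined in~\cite{NNS}.

The closest results concern Littlewood's question on the minimum modulus of a random polynomial of degree $n$ on the unit circle. Konyagin~\cite{Kon} and Konyagin and Schlag~\cite{KS} showed that it is typically $n^{-1/2+o(1)}$. An exponential limit law was found by Yakir and Zeitouni~\cite{YZ} for Gaussian coefficients, and by Cook and Nguyen~\cite{CN} for sub-Gaussian ones. Michelen and Yakir~\cite{MY} extended the underlying local limit theorems to points inside the disc.

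These results on the minimum modulus describe one given circle, whereas strong annularity is decided by {\em exceptional} circles, which may depend on the signs. At distance of order $1/n$ from the boundary there are about $n$ essentially different circles, so we need sharp estimates for events of probability about $1/n$. This is below the error of a Gaussian approximation. We get there by showing that the dependence between distant arcs costs a power of $n$ {\em for each arc involved} (Lemma~\ref{lem:dec}).

\vskip 5mm
\noindent
{\bf The model.} Let $\xi_0,\xi_1,\dots$ be i.i.d.\ real random variables with mean $0$ and variance $1$, such that $\E e^{c\xi_0^2}<\infty$ for some $c>0$. Let $a_0,a_1,\dots$ be positive numbers such that
\begin{align}\label{eq:reg}
(a_k)\text{ is monotone and regularly varying of index }\alpha>-1/2 .
\end{align}
Put $\kappa=2\alpha+1>0$, and for $|z|<1$ and $0<r<1$ define
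$$
f(z)=\sum_{k=0}^\infty a_k\xi_kz^k,\qquad m(r)=\min_{|z|=r}|f(z)|,\qquad \sigma(r)^2=\sum_{k=0}^\infty a_k^2r^{2k}.
$$
Howell's case is $a_k\equiv1$ and $\P(\xi_0=\pm1)=1/2$.

\begin{defn}
The function $f$ is annular if for every $\rho<1$ and $K>0$ there is a Jordan curve in $\{\rho<|z|<1\}$ which surrounds the origin and on which $|f|>K$.

It is strongly annular if $\limsup_{r\to1}m(r)=\infty$.
\end{defn}

\begin{rema}\label{rem:01}
Both properties are countable intersections of open conditions on $f$, and neither changes when a polynomial is added to $f$. By Kolmogorov's law each has probability $0$ or $1$, whether or not~\eqref{eq:reg} holds.
\end{rema}

Theorem~\ref{th:circ} gives the exact upper envelope of $m(r)$ and a criterion for strong annularity. Theorems~\ref{th:ann} and~\ref{th:not} deal with annularity. For $\sum\pm(k+1)^\alpha z^k$ the three theorems together show that, almost surely, the function is
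\begin{itemize}
\item not annular if $\alpha\le-1/2$;
\item annular but not strongly annular if $-1/2<\alpha<1/2$;
\item strongly annular if $\alpha\ge1/2$.
\end{itemize}

\section{Preliminaries}
In what follows $n$ is a large integer and $\ell=\ln n$. Positive constants $c,C$ may change from line to line. They may depend on the model and on the fixed parameters $\eta,J,\beta$ introduced below, but not on $n$. We write $|x|$ for the Euclidean norm, $\vol$ for Lebesgue measure, and $\Vert t\Vert$ for the distance from $t\in\R$ to $2\pi n\Z$.

We begin by quoting a theorem of Michelen and Sawhney, which is needed only for Theorem~\ref{th:not}.

\begin{lemma}[\cite{MS}]\label{lem:MS}
Let $\xi_k$ be independent uniform signs, and let $d_k$ be complex numbers with $d_k=o(k^{-1/2})$. Then almost surely $\sum d_k\xi_kz^k$ converges at some point of the unit circle.
\end{lemma}

Next we rescale $f$. Let $\sigma_n=\sigma(e^{-1/n})$ and $w_k=a_ke^{-k/n}/\sigma_n$, so that $\sum w_k^2=1$, and let
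$$
F(\zeta)=\frac{f\left(e^{(\ii\zeta-1)/n}\right)}{\sigma_n}=\sum_{k=0}^\infty\xi_kw_ke^{\ii k\zeta/n},\qquad \Im\zeta>-1 .
$$
The function $F$ has period $2\pi n$ and satisfies $F(-\bar\zeta)=\overline{F(\zeta)}$. Therefore
\begin{align}\label{eq:mF}
m\left(e^{-(1+s)/n}\right)=\sigma_n\min_{0\le t\le\pi n}|F(t+\ii s)|.
\end{align}

\begin{claim}\label{cl:w}
Let $\gamma=\min(\kappa,1)/2$. Then
\begin{itemize}
\item[(i)] $\sigma_n^2\sim\Gamma(\kappa)2^{-\kappa}na_n^2$, \ $\sum_kw_k^2\,\frac kn\to\frac\kappa2$, \ and \ $\sum_kw_k^2\left(\frac kn\right)^2\to\frac{\kappa(\kappa+1)}4$;
\item[(ii)] $w_k^2\le\frac Cn\left(\frac{k+1}n\right)^{\gamma-1}e^{-k/n}\le Cn^{-\gamma}e^{-k/n}$ for all $k\ge0$;
\item[(iii)] $w_n\ge cn^{-1/2}$, and $w_k\le Cw_{k'}$ whenever $k,k'\ge n$ and $|k-k'|\le2n$;
\item[(iv)] for $j\in\{0,1,2\}$, $0\le s\le1$ and $\Vert t\Vert\ge1$,
$$
\Big|\sum_kw_k^2(k/n)^je^{\ii k(t+\ii s)/n}\Big|\le C\Vert t\Vert^{-\gamma}.
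$$
\end{itemize}
\end{claim}
\begin{proof}
Part (i) is Karamata's Abelian theorem for the sequences $k^ja_k^2$. Parts (ii) and (iii) follow from (i) and Potter's bounds, which give
$$
(a_k/a_{k'})^2\le C\max\left(y^{\kappa/2-1},y^{3\kappa/2-1}\right),\qquad y=\frac{k+1}{k'+1};
$$
see~\cite[Chapter~1]{BGT} for both facts.

In (iv), the terms with $k\le n/\Vert t\Vert$ contribute at most $C\Vert t\Vert^{-\gamma}$, by (ii) and because $\Vert t\Vert\le\pi n$. Divide the other indices into dyadic ranges $[K,2K)$. On such a range $w_k^2(k/n)^je^{-sk/n}$ is a product of three monotone sequences, so its maximum and its total variation are at most $Cw_K^2(K/n)^j$. The partial sums of $e^{\ii kt/n}$ are at most $Cn/\Vert t\Vert$ in modulus. By summation by parts and (ii), the range contributes at most $C\Vert t\Vert^{-1}(K/n)^{\gamma-1}$. Summing over the dyadic values $K>n/\Vert t\Vert$ gives (iv).
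\end{proof}

\begin{lemma}\label{lem:sup}
Let $M_n$ be the supremum of $|F|+|F'|+|F''|$ over the strip $|\Im\zeta|\le1/4$. Then $\P(M_n>y)\le Cne^{-cy^2}$ for all $y>0$.
\end{lemma}
\begin{proof}
By Claim~\ref{cl:w}(ii), $\sum_k|w_ke^{\ii k\zeta/n}|^2\le C$ for $|\Im\zeta|\le1/3$. Since the $\xi_k$ are sub-Gaussian, $\E e^{c|F(\zeta)|^2}\le2$ in this strip. The function $e^{c|F|^2}$ is subharmonic, so its supremum over $|\Im\zeta|\le0.3$ is at most $C$ times its integral over one period of the strip $|\Im\zeta|\le1/3$. This integral has expectation at most $Cn$. Markov's inequality and Cauchy's estimates finish the proof.
\end{proof}

Fix $\eta\in(0,1/10)$ and an integer $J\ge1$. In order to work with densities, we add a very small noise and define the {\em jet}
$$
X(\zeta)=\left(F(\zeta),F'(\zeta),\dots,F^{(J)}(\zeta)\right)+n^{-5}G_\zeta\ \in\ \C^{J+1}=\R^{2J+2}.
$$
Here the $G_\zeta$ are standard Gaussian vectors, independent of each other and of the $\xi_k$. Only finitely many of them are used for each $n$.

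Call a family of points $\zeta_j=t_j+\ii s_j$, $1\le j\le q$, {\em admissible} if
\begin{itemize}
\item $q\le\ell^4$, and $0\le s_j\le n^{-\eta}$ for all $j$;
\item modulo $2\pi n$, the $2q$ numbers $\pm t_j$ are at distance at least $\ell^{-5}$ from one another, and each of them has at most one other at distance less than $n^\eta$.
\end{itemize}
Let $\varphi$ be the characteristic function of $(X(\zeta_1),\dots,X(\zeta_q))$. For $x=(x_{j\nu})\in\C^{q(J+1)}$ we have
\begin{align}\label{eq:phi}
\varphi(x)=e^{-n^{-10}|x|^2/2}\prod_k\E e^{\ii\xi_kb_k(x)},\qquad
b_k(x)=w_k\Re\sum_{j=1}^qP_j(k/n)e^{\ii k\zeta_j/n},
\end{align}
where $P_j(y)=\sum_{\nu=0}^J\bar x_{j\nu}(\ii y)^\nu$. By Claim~\ref{cl:w}(ii), the numbers $\tilde w_k=w_k(1+k/n)^J$ satisfy
\begin{align}\label{eq:b}
|b_k(x)|\le\ell^C\tilde w_k|x|,\qquad \max_k\tilde w_k+\sum_k\tilde w_k^3\le Cn^{-\gamma/2}.
\end{align}
Choose $c_0>0$ so small that $\psi(b)=\ln\E e^{\ii b\xi_0}$ is holomorphic for complex $|b|\le c_0$, with $\psi(b)=-b^2/2+O(|b|^3)$, and $\Re\psi(b)\le-b^2/4$ for real $|b|\le c_0$.

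For polynomials, bounds on $\varphi$ at large arguments need Diophantine conditions on the points~\cite{KS,CN,MY}. For a power series they do not. As in the study of Bernoulli convolutions (see e.g.~\cite{PSS}), we can use the factors in~\eqref{eq:phi} for which the decay of $w_k$ just offsets the size of $x$.

\begin{lemma}\label{lem:char}
For every admissible family and every $x$,
$$
|\varphi(x)|\le\exp\left\{-\ell^{-C}\min(|x|^2,n)-n^{-10}|x|^2/4\right\}.
$$
In particular, if $q\le2$ then $\int|\varphi|\le\ell^C$, and the jets have a joint density bounded by $\ell^C$.
\end{lemma}
\begin{proof}
For $|x|>n^{10}$ the Gaussian factor in~\eqref{eq:phi} suffices, so let $|x|\le n^{10}$. For an integer $1\le L\le\ell^2$ let $W_L$ be the set of integers in $[Ln,(L+1)n)$. For $k\in W_L$,
$$
\frac{b_k(x)}{w_k}=\frac12\sum_j\left[P_j(k/n)e^{\ii kt_j/n}+\overline{P_j(k/n)}e^{-\ii kt_j/n}\right]+O\left(\ell^Cn^{-\eta}|x|\right).
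$$
Hence, by~\eqref{eq:b} and Claim~\ref{cl:gram} of the Appendix, there is $Q=\ell^C$ such that
$$
\max_{k\in W_L}\frac{|b_k(x)|}{w_k}\le Q|x|,\qquad \sum_{k\in W_L}\frac{b_k(x)^2}{w_k^2}\ge\frac{n|x|^2}Q .
$$
Let $w^*_L=\max_{k\in W_L}w_k$, and take the smallest $L\ge1$ with $w^*_LQ|x|\le c_0$. By Claim~\ref{cl:w}(ii) it is at most $\ell^2$. For this $L$ we have $|b_k(x)|\le c_0$ on $W_L$, and by Claim~\ref{cl:w}(iii)
$$
\sum_{k\in W_L}b_k(x)^2\ge c\,n\,(w_L^*)^2|x|^2/Q.
$$
If $L=1$, the right-hand side is at least $c|x|^2/Q$. If $L>1$, then $w^*_L\ge cw^*_{L-1}\ge c/(Q|x|)$, and it is at least $cn/Q^3$. Now bound the factors with $k\in W_L$ in~\eqref{eq:phi} by $e^{-b_k(x)^2/4}$, and the others by $1$. The last statement follows by integration and Fourier inversion.
\end{proof}

\section{Analysis on circles}
In this section $J=1$ and $R=n^{\gamma\eta/10}$. We first describe a single jet, and then the dependence between distant jets.

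\begin{lemma}\label{lem:llt}
Let $\zeta=t+\ii s$ with $\Vert2t\Vert\ge n^\eta$ and $0\le s\le n^{-\eta}$. The density of $X(\zeta)$ differs everywhere by at most $n^{-c}$ from the centred Gaussian density with the same covariance. Uniformly in $\zeta$, this covariance converges to that of
$$
\left(Z,\ \frac{\ii\kappa}2Z+\frac{\sqrt\kappa}2Z'\right),
$$
where $Z,Z'$ are independent complex variables with density $\pi^{-1}e^{-|z|^2}$.
\end{lemma}
\begin{proof}
By Claim~\ref{cl:w}(i) and (ii), at the point $\zeta$ we have
$$
\E|F|^2\to1,\qquad \E F'\bar F\to\ii\kappa/2,\qquad \E|F'|^2\to\kappa(\kappa+1)/4.
$$
By Claim~\ref{cl:w}(iv), $\E F^2$, $\E FF'$ and $\E(F')^2$ tend to $0$. This identifies the limiting covariance, which is non-degenerate.

For $|x|\le R$, by~\eqref{eq:b} and the expansion of $\psi$, the two characteristic functions differ by at most $\ell^CR^3n^{-\gamma/2}$. The integral of this difference is at most $\ell^CR^7n^{-\gamma/2}\le n^{-c}$. Over $|x|>R$ the integral of the modulus of each characteristic function is smaller than any power of $n$, by Lemma~\ref{lem:char} and by non-degeneracy. Fourier inversion gives the result.
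\end{proof}

\begin{lemma}\label{lem:dec}
Let an admissible family be divided into $p\ge1$ groups of one or two points each. Suppose that $\Vert t\pm t'\Vert\ge n^\eta$ whenever $t,t'$ are real parts of points in different groups. Let $X_j$ be the vector of jets of the $j$-th group. Then for all Borel sets $D_j$ of finite volume
$$
\left|\E\prod_{j=1}^p\left({\bf1}_{\{X_j\in D_j\}}-\P(X_j\in D_j)\right)\right|\le n^{-cp}\prod_{j=1}^p\vol(D_j),
$$
where $c>0$ depends neither on $p$ nor on the points.
\end{lemma}
\begin{proof}
Write $x=(x_1,\dots,x_p)$ according to the groups. For $T\subset\{1,\dots,p\}$ let $x_T$ be $x$ with the components outside $T$ replaced by zero. The expectation in question is the mass given to $D_1\times\dots\times D_p$ by the signed measure with Fourier transform
$$
\Phi(x)=\sum_T(-1)^{p-|T|}\varphi(x_T)\prod_{j\notin T}\varphi\left(x_{\{j\}}\right).
$$
Thus it is enough to prove that $\int|\Phi|\le n^{-cp}$.

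For $|x|>R$, apply Lemma~\ref{lem:char} to each factor. Since $\min(\cdot,n)$ is subadditive,
$$
|\Phi(x)|\le2^p\exp\left\{-\ell^{-C}R^2-n^{-10}|x|^2/4\right\}.
$$
The dimension is at most $8p$, and $p\le\ell^4$, so
\begin{align}\label{eq:far}
\int_{|x|>R}|\Phi(x)|\dd x\le n^{Cp}\exp\left\{-\ell^{-C}R^2\right\}\le n^{-p}.
\end{align}

Now fix $x$ with $|x|\le R$, and put $b_{kj}=b_k(x_{\{j\}})$. On the polydisc $\{z\in\C^p:\max_j|z_j|\le R\}$ define
$$
g(z)=\sum_k\Big[\psi\Big(\sum_jz_jb_{kj}\Big)-\sum_j\psi(z_jb_{kj})\Big].
$$
By~\eqref{eq:b}, all arguments of $\psi$ are at most $\ell^CR^2\tilde w_k=o(1)$ in modulus. Hence $g$ is holomorphic and
$$
g(z)=-\sum_{j<j'}z_jz_{j'}\sum_kb_{kj}b_{kj'}+O\left(\ell^CR^6n^{-\gamma/2}\right).
$$
By Claim~\ref{cl:w}(iv), applied with the real parts $t\pm t'$, each inner sum is at most $CR^2n^{-\gamma\eta}$ in modulus. So the first term is $O(\ell^CR^4n^{-\gamma\eta})$, and $|g|\le1$ on the polydisc.

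At the vertex ${\bf1}_T$ of the unit cube, $e^g$ equals $\varphi(x_T)/\prod_{j\in T}\varphi(x_{\{j\}})$. Therefore
$$
\frac{\Phi(x)}{\prod_j\varphi(x_{\{j\}})}=\sum_T(-1)^{p-|T|}e^{g({\bf1}_T)}=\int_{[0,1]^p}\frac{\partial^pe^{g(z)}}{\partial z_1\cdots\partial z_p}\dd z .
$$
By Cauchy's estimates the integrand is at most $e(R-1)^{-p}$ in modulus. Using Lemma~\ref{lem:char} for each group, we obtain
$$
\int_{|x|\le R}|\Phi(x)|\dd x\le e\left(\frac{\ell^C}{R-1}\right)^p.
$$
Together with~\eqref{eq:far} this proves the lemma.
\end{proof}

\begin{thm}\label{th:circ}
Assume~\eqref{eq:reg}. Then almost surely
\begin{align}\label{eq:law}
\limsup_{r\to1}\frac{m(r)}{(1-r)\,\sigma(r)\ln\frac1{1-r}}=\frac2{\sqrt{\pi\kappa}}.
\end{align}
Moreover, $f$ is a.s.\ strongly annular if $\limsup_{k\to\infty}a_kk^{-1/2}\ln k=\infty$, and a.s.\ not strongly annular otherwise.
\end{thm}

\begin{rema}
For $a_k\equiv1$ we have $\kappa=1$ and $\sigma(r)^2\sim1/(2(1-r))$, which gives the formula in the abstract. In particular $m(r)\to0$ a.s., so the probability in Howell's problem is $0$.
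\end{rema}

\begin{proof}
Fix $\beta>0$, and put
$$
\mu=\frac{\sqrt{\pi\kappa}}2,\qquad u=\frac{\beta\ell}{\mu n},\qquad h=n^{-3/4},\qquad B=\lceil\ell^3\rceil .
$$
We look for values $|F|\le u$ on the horizontal lines with heights in
$$
\mathcal S=\left\{kn^{\eta-1}:\ k\in\Z,\ 0\le k\le n^{1-3\eta}\right\}\subset\left[0,n^{-2\eta}\right].
$$
A {\em cell} is a segment $\omega+[-h/2,h/2]$ whose centre $\omega$ has real part in $h\Z\cap[0,\pi n]$ and imaginary part in $\mathcal S$. The jet of the cell is $X(\omega)$. For $1\le j\le B$, the $j$-th {\em block} consists of the cells with
$$
\frac{(j-1)\pi n}B+n^\eta\le\Re\omega\le\frac{j\pi n}B-n^\eta .
$$
Let $\mathcal E_s$ be the event that $|F|>u$ on all those cells of height $s$ which belong to blocks.

\begin{lemma}\label{lem:poi}
There are numbers $\lambda_s=(\beta+o(1))\ell$ such that, uniformly in distinct $s,s'\in\mathcal S$,
$$
\P(\mathcal E_s)=(1+o(1))e^{-\lambda_s},\qquad \P(\mathcal E_s\cap\mathcal E_{s'})=(1+o(1))e^{-\lambda_s-\lambda_{s'}}.
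$$
\end{lemma}
\begin{proof}[Proof of Lemma~\ref{lem:poi}]
The proof has four steps.

\medskip\noindent
(1) {\em Linearization.} Following~\cite{YZ,CN}, we replace $F$ on each cell by a linear function. Let $\eps=n^{-5/4}$ and $\delta=n^{-7/8}$, and define subsets $A\subset A^+$ of $\C^2$ by
\begin{align*}
A&=\Big\{(v,v'):\ \ell^{-1}\le|v'|\le2\ell^3,\ \ \Big|\Re\frac v{v'}\Big|\le\frac h2-\delta,\ \ |v'|\,\Big|\Im\frac v{v'}\Big|\le u-\eps\Big\},\\
A^+&=\Big\{(v,v'):\ |v'|\le2\ell^3,\ \ \min_{y\in[-h/2,h/2]}|v+yv'|\le u+\eps\Big\}.
\end{align*}
Let $\mathcal G$ be the event that $M_n\le\ell^3$ and $|G_\omega|\le n$ for all centres $\omega$. By Lemma~\ref{lem:sup},
\begin{align}\label{eq:G}
\P(\mathcal G^c)\le e^{-c\ell^6}.
\end{align}
On $\mathcal G$ the following statements hold.
\begin{itemize}
\item[(a)] If $|F|\le u$ somewhere on a cell, then its jet is in $A^+$.
\item[(b)] If the jet of a cell is in $A$, then $|F|\le u$ at a point of the cell at distance at least $\delta$ from its ends.
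\item[(c)] If two different cells have jets in $A$, then the real parts of their centres differ by at least $\ell^{-5}$.
\end{itemize}
Indeed, if $X(\omega)=(v,v')$ and $|y|\le h/2$, then $|F(\omega+y)-v-yv'|\le\ell^3h^2+2n^{-4}\le\eps$. This gives (a), and also (b) on taking $y=-\Re(v/v')$.

For (c), let $\zeta,\zeta'$ be the two points provided by (b). Then $|\zeta-\zeta'|\ge n^{\eta-1}$, whether or not the heights are equal. If (c) fails, the segment $[\zeta,\zeta']$ lies within $2\ell^{-5}$ of the first centre $\omega$. Writing again $X(\omega)=(v,v')$, we have $|F'-v'|\le3\ell^{-2}$ on this segment, while $|v'|\ge\ell^{-1}$. Hence $|F(\zeta)-F(\zeta')|\ge n^{\eta-1}/(2\ell)>2u$, a contradiction.

\medskip\noindent
(2) {\em One cell.} For fixed $v'$ in the permitted range, the section of $A$ is a rectangle of area $2(u-\eps)(h-2\delta)|v'|$, and the section of $A^+$ has area $2(u+\eps)h|v'|+\pi(u+\eps)^2$. Integrating over $v'$ gives
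\begin{align}\label{eq:vol}
\vol(A^+)\le\ell^Cuh,\qquad \vol(A^+\setminus A)\le C\ell^{-3}uh,
\end{align}
where the main contribution to the second bound comes from $|v'|<\ell^{-1}$.

Let $\omega$ be the centre of a cell in a block, so that Lemma~\ref{lem:llt} applies. On $A$ we have $|v|\le n^{-1/2}$. Hence, by dominated convergence and uniformly in $\omega$,
\begin{align}\label{eq:one}
\begin{split}
\P(X(\omega)\in A)&=(1+o(1))\,2uh\cdot\frac1\pi\cdot\frac{\sqrt\kappa}2\,\E|Z'|=(1+o(1))\frac{\mu uh}\pi,\\
\P(X(\omega)\in A^+\setminus A)&\le C\ell^{-3}uh,
\end{split}
\end{align}
because $\E|Z'|=\sqrt\pi/2$. Let $\lambda_s$ be the sum of $\P(X(\omega)\in A)$ over the cells of height $s$ in all blocks. There are $(1+o(1))\pi n/h$ such cells, so $\lambda_s=(\beta+o(1))\ell$ uniformly in $s$.

\medskip\noindent
(3) {\em One block.} Let $S$ be $\{s\}$ or $\{s,s'\}$, and from now on consider only cells with heights in $S$. For the $j$-th block define
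\begin{itemize}
\item $Y_j$, the number of cells with jet in $A$;
\item $Y_j'$, the number of cells with jet in $A^+\setminus A$;
\item $Y_j''$, the number of unordered pairs of cells with both jets in $A$ and with real parts of the centres differing by at least $\ell^{-5}$;
\item $\chi_j$, the indicator that $|F|>u$ on all cells.
\end{itemize}
Put $U_j=1-Y_j+Y_j''$ and $V_j=Y_j'+Y_j''$. On $\mathcal G$, (c) gives $Y_j''=\binom{Y_j}2$, so that $U_j=(Y_j-1)(Y_j-2)/2\ge0$. If $\chi_j=1$ then $Y_j=0$ by (b), and if $\chi_j=0$ then $Y_j+Y_j'\ge1$ by (a). Therefore
\begin{align}\label{eq:sand}
U_j-V_j\le\chi_j\le U_j\qquad\text{on }\mathcal G.
\end{align}

By~\eqref{eq:one}, $\E Y_j\le C\ell^{-2}$ and $\sum_j\E Y_j'\le C\ell^{-2}$. To estimate $\E Y_j''$, consider first the pairs whose real parts differ by at least $n^\eta$. By~\eqref{eq:vol}, \eqref{eq:one} and Lemma~\ref{lem:dec} with $p=2$, each of them is counted with probability at most $C(uh)^2$. All blocks together contain at most $Cn^2/(Bh^2)$ such pairs. The remaining pairs number at most $Cn^{1+\eta}/h^2$, and by Lemma~\ref{lem:char} each is counted with probability at most $\ell^C(uh)^2$. Thus
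$$
\sum_j\E Y_j''\le\frac{C\ell^2}B+\ell^Cn^{\eta-1}=o(1).
$$
Since also $\sum_j(\E Y_j)^2=o(1)$, we conclude that $\E U_j=1+o(1)$ uniformly in $j$, and
\begin{align}\label{eq:means}
\sum_j\E V_j=o(1),\qquad \Pi:=\prod_j\E U_j=(1+o(1))\prod_{s\in S}e^{-\lambda_s}.
\end{align}

\medskip\noindent
(4) {\em All blocks.} We combine the blocks as in the Brun--Hooley sieve~\cite{FH}. Telescoping the product and using~\eqref{eq:sand}, we get on $\mathcal G$
\begin{align}\label{eq:sieve}
\prod_jU_j-\sum_jV_j\prod_{j'\ne j}U_{j'}\le\prod_j\chi_j\le\prod_jU_j .
\end{align}
There are at most $n^C$ cells, so all three expressions in~\eqref{eq:sieve} are always bounded in modulus by $n^{CB}\le e^{C\ell^4}$. By~\eqref{eq:G} we may therefore take expectations in~\eqref{eq:sieve}, with an error of at most $e^{-c\ell^6}=o(\Pi)$.

For each $j$ let $H_j$ be either $U_j$ or $V_j$. Up to an additive constant, $H_j$ is a sum, with coefficients $\pm1$, of indicators that one or two jets from the $j$-th block lie in given sets. By~\eqref{eq:vol}, the volumes of these sets add up to at most $\ell^C$. Any choice of one such indicator from each of several blocks satisfies the assumptions of Lemma~\ref{lem:dec}. By multilinearity, with $\theta=\ell^Cn^{-c}$,
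$$
\Big|\E\prod_{j\in T}(H_j-\E H_j)\Big|\le\theta^{|T|}\qquad\text{for all }T\subset\{1,\dots,B\}.
$$
Writing $H_j=\E H_j+(H_j-\E H_j)$ and expanding, we obtain
$$
\Big|\E\prod_jH_j-\prod_j\E H_j\Big|\le\prod_j(\E H_j+\theta)-\prod_j\E H_j .
$$
As $B\theta\to0$, it follows that
$$
\E\prod_jU_j=(1+o(1))\Pi,\qquad \E\Big[V_j\prod_{j'\ne j}U_{j'}\Big]\le2(\E V_j+\theta)\Pi .
$$
By~\eqref{eq:means} and~\eqref{eq:sieve}, $\E\prod_j\chi_j=(1+o(1))\prod_{s\in S}e^{-\lambda_s}$, which is the assertion of the lemma.
\end{proof}

We now prove the upper bound in~\eqref{eq:law}. Let $\beta>1$. By Lemmas~\ref{lem:poi} and~\ref{lem:sup},
$$
\P(\mathcal E_0)+\P\left(M_n>\ell^{2/3}\right)\le n^{-\beta+o(1)}.
$$
By the Borel--Cantelli lemma, a.s.\ for all large $n$ we have $M_n\le\ell^{2/3}$, and $|F(t)|\le u$ for some real $t$. Every $r\in[e^{-1/(n-1)},e^{-1/n}]$ equals $e^{-(1+s)/n}$ with $0\le s\le1/(n-1)$, and so
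$$
m(r)\le\sigma_n|F(t+\ii s)|\le\sigma_n\left(u+\frac{\ell^{2/3}}{n-1}\right)=\left(\frac\beta\mu+o(1)\right)(1-r)\,\sigma(r)\ln\frac1{1-r}.
$$
Here we used $\sigma_{n-1}\le\sigma(r)\le\sigma_n$ and Claim~\ref{cl:w}(i). Letting $\beta\downarrow1$ gives the upper bound.

For the lower bound let $\beta<1$, and choose $\eta$ so that $\beta<1-3\eta$. Let $N$ be the number of $s\in\mathcal S$ for which $\mathcal E_s$ occurs. By Lemma~\ref{lem:poi},
$$
\E N=n^{1-3\eta-\beta+o(1)}\to\infty,\qquad \E N^2\le\E N+(1+o(1))(\E N)^2,
$$
so $\P(N\ge1)\to1$ by Chebyshev's inequality.

It remains to check the points $t+\ii s$, $0\le t\le\pi n$, which are not covered by the blocks. We do this for all $s\in\mathcal S$ at once. Since $\max_kw_k\to0$, both $F(0)$ and $F(\pi n)$ are asymptotically standard normal, so with probability tending to $1$ they exceed $\ell^{-1}$ in modulus. If in addition $\mathcal G$ occurs, then $|F(t+\ii s)|\ge\ell^{-1}-3\ell^{-2}>u$ whenever $t$ is within $2\ell^{-5}$ of $0$ or $\pi n$.

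The other uncovered points lie in at most $C|\mathcal S|Bn^\eta/h$ cells, and the centre of each is by itself an admissible family. By Lemma~\ref{lem:char} and~\eqref{eq:vol}, the probability that one of these cells has its jet in $A^+$ is at most
$$
\ell^C|\mathcal S|\,n^\eta u\le\ell^Cn^{-2\eta}\to0 .
$$
In view of (a), \eqref{eq:G} and~\eqref{eq:mF}, we have shown that
\begin{align}\label{eq:low}
\P\left(m\left(e^{-(1+s)/n}\right)>\sigma_nu\ \text{ for some }s\in\mathcal S\right)\to1 .
\end{align}
Events whose probabilities tend to $1$ occur infinitely often a.s. For $r=e^{-(1+s)/n}$ with $s\in\mathcal S$ we have $1-r\sim1/n$ and $\sigma(r)\le\sigma_n$. So the upper limit in~\eqref{eq:law} is a.s.\ at least $\beta/\mu$, and letting $\beta\uparrow1$ proves~\eqref{eq:law}.

Finally, by Claim~\ref{cl:w}(i), $\sigma_n\ell/n$ is asymptotic to a constant multiple of $a_nn^{-1/2}\ln n$. If this sequence is bounded, then $m(r)$ is a.s.\ bounded by~\eqref{eq:law}. If it tends to infinity along a subsequence, then~\eqref{eq:low} along that subsequence shows that $\limsup_{r\to1}m(r)=\infty$ a.s.
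\end{proof}

\section{Analysis on Jordan curves}
For $\alpha<1/2$, Theorem~\ref{th:circ} shows that every circle close to the boundary passes through a point where $f$ is small. A curve which is allowed to bend can still avoid all such points.

\begin{thm}\label{th:ann}
Assume~\eqref{eq:reg}. Then a.s., for every $K>0$, all components of $\{|f|<K\}$ are relatively compact in the unit disc. In particular, $f$ is a.s.\ annular.
\end{thm}
\begin{proof}
By Lemma~\ref{lem:sup}, a.s.\ $M_n\le\ell$ for all large $n$. Assume this, and suppose that some component of some set $\{|f|<K\}$ is not relatively compact. For every large $n$ it contains a path from $|z|=e^{-1/n}$ to $|z|=e^{-2/n}$. Hence there are $t_0\in[0,2\pi n]$ and a path from $t_0$ to the circle $|\zeta-t_0|=1/4$ on which
$$
|F|\le K/\sigma_n\le n^{-\gamma/2}.
$$
By Beurling's projection theorem (see~\cite[Chapter~III]{GM}), the harmonic measure of this path in the disc $|\zeta-t_0|<1/4$ is at least an absolute positive constant at every point with $|\zeta-t_0|\le1/8$. Since $|F|\le\ell$ in the larger disc, the two-constants theorem gives $|F|\le n^{-c}$ in the smaller one.

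Apply the two-constants theorem once more, in the strip $|\Im\zeta|<1/4$ with the smaller disc removed. We obtain $\vartheta\in(0,1)$, depending only on $\gamma$, such that
$$
|F(\zeta)|\le n^{-2\vartheta}\qquad\text{for }|\Re\zeta-t_0|\le4,\quad|\Im\zeta|\le1/8 .
$$
Now fix $J\ge2/\vartheta$. There is an integer $t$ with $|t-t_0|\le3$ and $\Vert2t\Vert\ge1$. By Cauchy's estimates, for all large $n$ the following event occurs:
$$
\mathcal B_n=\Big\{\max_{0\le\nu\le J}|F^{(\nu)}(t)|\le n^{-\vartheta}\text{ for some integer $t$ with }|t|\le7n,\ \Vert2t\Vert\ge1\Big\}.
$$

On the other hand, each such $t$ is an admissible family, so by Lemma~\ref{lem:char} the density of $X(t)$ on $\R^{2J+2}$ is at most $\ell^C$. The noise in $X(t)$ exceeds $n^{-4}$ with probability at most $e^{-n}$. Thus
$$
\P(\mathcal B_n)\le Cn\left(\ell^Cn^{-\vartheta(2J+2)}+e^{-n}\right)\le n^{-2}.
$$
Only finitely many $\mathcal B_n$ occur a.s., and this proves the first statement.

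To deduce annularity, let $\rho<1$ and $K_0>0$ be given. Choose $K$ larger than both $K_0$ and $\max_{|z|\le\rho}|f|$, and different from the moduli of the countably many critical values of $f$. The component of $\{|f|<K\}$ which contains $\{|z|\le\rho\}$ is relatively compact and has smooth boundary. Its outer boundary is a Jordan curve in $\{\rho<|z|<1\}$ which surrounds the origin and on which $|f|=K>K_0$.
\end{proof}

The assumption $\alpha>-1/2$ cannot be weakened to $\alpha\ge-1/2$. In the next statement we drop~\eqref{eq:reg}.

\begin{thm}\label{th:not}
Let $\xi_k$ be independent uniform signs, and let $a_k=O(k^{-1/2})$. Then $f$ is a.s.\ not annular.
\end{thm}
\begin{proof}
Suppose the contrary. By Remark~\ref{rem:01}, $f$ is then annular a.s. We will damp the coefficients so slowly that this property survives.

We construct integers $0=N_1<N_2<\dots$ by induction. Given $N_1,\dots,N_j$, let $f_j$ be obtained from $f$ by dividing the $k$-th coefficient by $i$ if $N_i\le k<N_{i+1}$ with $i<j$, and by $j$ if $k\ge N_j$. Then $f_j-f/j$ is a polynomial, so $f_j$ is annular a.s. Hence there is a non-random $\rho_j<1$ such that, with probability at least $1-2^{-j}$, we have $|f_j|>j+1$ on some Jordan curve in $\{|z|<\rho_j\}$ which surrounds the origin. Choose $N_{j+1}>N_j$ so that
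$$
\sum_{k\ge N_{j+1}}a_k\rho_j^k\le1 .
$$

Let $f_\infty$ be the series in which the $k$-th coefficient of $f$ is divided by $i$ for $N_i\le k<N_{i+1}$, for every $i$. Then $|f_\infty-f_j|\le1$ on $\{|z|\le\rho_j\}$. By the Borel--Cantelli lemma, a.s.\ for all large $j$ there is a Jordan curve around the origin on which $|f_\infty|>j$. So $f_\infty$ is a.s.\ unbounded on every radius.

However, the weights of $f_\infty$ are non-random and are $o(k^{-1/2})$. By Lemma~\ref{lem:MS}, its series a.s.\ converges at some point of the unit circle. By Abel's theorem $f_\infty$ is bounded on the radius ending at that point, which is a contradiction.
\end{proof}

\section*{Appendix: a lower bound for exponential polynomials}
For a complex polynomial $P$, let $|P|$ be the Euclidean norm of its coefficients. The following elementary estimate was used in Lemma~\ref{lem:char}.

\begin{claim}\label{cl:gram}
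Let $\tau_1,\dots,\tau_p$ be real numbers, $p\le2\ell^4$. Suppose that $\Vert\tau_j-\tau_{j'}\Vert\ge\ell^{-5}$ for $j\ne j'$, and that for each $j$ there is at most one $j'\ne j$ with $\Vert\tau_j-\tau_{j'}\Vert<n^\eta$. Then for all polynomials $P_j$ of degree at most $J$ and all integers $0\le L\le\ell^2$,
$$
\frac1n\sum_{Ln\le k<(L+1)n}\Big|\sum_jP_j(k/n)e^{\ii k\tau_j/n}\Big|^2\ge\ell^{-C}\sum_j|P_j|^2 .
$$
\end{claim}
\begin{proof}
Replacing $P_j(y)$ by $e^{\ii L\tau_j}P_j(y+L)$ changes $|P_j|$ by a factor between $\ell^{-C}$ and $\ell^C$, so we may assume that $L=0$. Divide the $\tau_j$ into pairs at distance less than $n^\eta$ and singletons, and expand the square. By summation by parts, a cross term with $j,j'$ in different groups is at most $Cn^{-\eta}|P_j||P_{j'}|$ in modulus. All these terms together contribute at most $C\ell^4n^{-\eta}\sum_j|P_j|^2$.

The contribution of one group is a Riemann sum, equal to
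$$
\int_0^1\left|P(y)+\tilde P(y)e^{\ii dy}\right|^2\dd y+O\left(n^{\eta-1}\right)\left(|P|^2+|\tilde P|^2\right),\qquad \ell^{-5}\le|d|<n^\eta,
$$
where for a singleton we take $\tilde P=0$ and $d=1$. Consider the Gram matrix in $L^2[0,1]$ of the functions $y^\nu$ and $y^\nu e^{\ii dy}$, $0\le\nu\le J$. Its determinant is a real-analytic function of $d$. It is positive for $d\ne0$ by linear independence, and has a positive limit as $|d|\to\infty$ by the Riemann--Lebesgue lemma. Hence it is at least $c\min(1,|d|)^C$. The entries are bounded by $1$, so the smallest eigenvalue obeys a bound of the same form. The integral is therefore at least $\ell^{-C}(|P|^2+|\tilde P|^2)$, which dominates both error terms after summing over the groups.
\end{proof}

\end{document}
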